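\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notations}

\newcommand\At{{\bf A}}
\newcommand\Bt{{\bf B}}
\newcommand\Vt{{\bf V}}
\newcommand\Xt{{\bf X}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\T{{\mathbb T}}
\newcommand\Hcal{{\mathcal H}}
\newcommand\Ical{{\mathcal I}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Trace formulas for commuting tuples without a commuting path}
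\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the usual trace, the Krein and Koplienko formulas for two commuting tuples have been known under the hypothesis that every tuple on the segment between them commutes. We remove this hypothesis from the formulas of order two and higher, with optimal constants. For self-adjoint tuples we remove it from the first order formula when the perturbation has finite rank. For trace class perturbations of such tuples we prove the first order formula on polynomials of degree $d$, with measures of norm $O(\sqrt{\log d})$. Whether this factor can be dropped is left open.
\end{abstract}

\maketitle

\section{Introduction.}

Let $H_0$ and $V$ be self-adjoint operators on a separable Hilbert space $\Hcal$, with $V$ in the trace class $S^1$. Krein \cite{Krein} found an integrable function $\eta$ such that
\begin{equation}\label{krein}
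\Tr\big(f(H_0+V)-f(H_0)\big)=\int_\R f'(t)\eta(t)\,dt
\end{equation}
for all sufficiently smooth $f$. Koplienko \cite{Kop} obtained a similar formula for the second order Taylor remainder when $V$ is in the Hilbert--Schmidt class $S^2$. We study these formulas in several variables.

Let $\At=(A_1,\dots,A_n)$ and $\Bt=(B_1,\dots,B_n)$ be tuples of commuting contractions, let $V_j=B_j-A_j$, and put
\[
R_m(f)=f(\Bt)-\sum_{k=0}^{m-1}\frac1{k!}\frac{d^k}{ds^k}\bigg|_{s=0}f(\At+s\Vt).
\]
As in \cite{Sk}, the variables in each monomial are taken in increasing order. The following theorem is due to Skripka \cite{Sk} in orders one and two, and to Chattopadhyay, Giri and Pradhan \cite{CGP} in higher orders.

\begin{thm}[\cite{Sk,CGP}]\label{old}
Suppose that $[V_i,V_j]=0$ for all $i,j$, and that $\At+s\Vt$ dilates to commuting normal contractions for every $s\in[0,1]$. Let $\Omega=\T$, or $\Omega=[-1,1]$ if the tuples are self-adjoint.
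\begin{enumerate}[(i)]
\item If $V_j\in S^1$, there are measures $\mu_j$ with $\|\mu_j\|\le\|V_j\|_1$ such that
\begin{equation}\label{first}
\Tr\big(f(\Bt)-f(\At)\big)=\sum_{j=1}^n\int_{\Omega^n}\partial_jf\,d\mu_j .
\end{equation}
\item If $V_j\in S^2$ and $m\ge2$, there are measures $\nu_\alpha$ such that
\begin{equation}\label{higher}
\Tr R_m(f)=\sum_{|\alpha|=m}\int_{\Omega^n}\partial^\alpha f\,d\nu_\alpha,\qquad
\|\nu_\alpha\|\le\frac1{\alpha!}\prod_{j=1}^n\|V_j\|_2^{\alpha_j}.
\end{equation}
\end{enumerate}
Here $f$ is any function holomorphic near $\overline\D{}^n$.
\end{thm}

The condition $[V_i,V_j]=0$ says that every tuple $\At+s\Vt$ commutes, and the proofs integrate along this path. It fails for most pairs of commuting tuples of $2\times2$ matrices. Aleksandrov, Peller and Potapov \cite{APP} asked whether \eqref{first} holds for arbitrary commuting self-adjoint tuples; see also the formulation in \cite{CGPU}. The paper \cite{CGPU} admits unbounded operators and non-analytic functions, but for the usual trace it keeps the commuting path. The path has been dispensed with only for certain singular traces \cite{Sk,CGPU}. We prove three results, none of which assumes anything about $[V_i,V_j]$.

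First, \eqref{higher} holds with the same constants as soon as each of the two tuples $\At,\Bt$ has a normal dilation (Theorem \ref{highthm}). For $n=2$ this covers all commuting pairs of contractions. The constants are optimal. For $m=2$ we allow any positive trace on any ideal, which includes the setting of \cite{Sk}.

Second, if the tuples are self-adjoint and the $V_j$ have finite rank, then \eqref{first} holds with finite measures for all smooth $f$ (Theorem \ref{rankthm}). This answers the question of \cite{APP} for finite rank perturbations of bounded tuples.

Third, if the tuples are self-adjoint and $V_j\in S^1$, then for each $d\ge2$ formula \eqref{first} holds on polynomials of degree at most $d$ with
\[
\|\mu_j\|\le C_n\sqrt{\log d}\,\sum_{k=1}^n\|V_k\|_1
\]
(Theorem \ref{logthm}). For $N\times N$ matrices the same estimate gives a trace norm version of the Hoffman--Wielandt inequality \cite{HW} with constant $C_n\sqrt{\log(N+1)}$ (Corollary \ref{match}). The best earlier bounds known to us are $\log d$ and $\log N$, which follow from the operator Lipschitz estimates of \cite{NP} and \cite{CSZ}.

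We do not settle the question of \cite{APP} for general trace class perturbations. We do show that the bound $\|\mu_j\|\le\|V_j\|_1$ is false without the commuting path (Remark \ref{example}).

Several ingredients have earlier sources. The estimate for products of Hilbert--Schmidt operators in Section \ref{sec4} is a version of Pavlov's \cite{Pavlov}, and is used in \cite{DS,Sk,CGP}. Adjoining $f(\At)$ to the tuple as an extra coordinate comes from the transference arguments of \cite{CMPS,CSZ}. The square root arises by charging the error at each scale to the decrease of a trace norm under smoothing; commutative arguments of this kind appear in \cite{CKN,ASW}. The curve in the finite rank case is an analog of Liv\v sic's discriminant curve \cite{LKMV}.

\section{Preliminaries and notations.}

\begin{notation}
\begin{enumerate}[(i)]
\item $\At$ and $\Bt$ are $n$-tuples of commuting contractions on $\Hcal$, and $\Vt=\Bt-\At$.
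\item For any tuple $\Xt$ and multi-index $p$, we put $\Xt^p=X_1^{p_1}\cdots X_n^{p_n}$, and we define $f(\Xt)$ for polynomials by linearity.
\item $Q=[-1,1]^n$, and $\|\cdot\|_Q$ is the supremum norm on $Q$.
\item $C$ denotes constants depending only on $n$, unless stated otherwise.
\end{enumerate}
\end{notation}

\paragraph{\bf Taylor remainders.}
Let $|\alpha|=m$. Let $j_1\le\dots\le j_m$ be the list in which $j$ occurs $\alpha_j$ times, and let $a_j=\alpha_1+\dots+\alpha_{j-1}$. For a polynomial $f$ and points $x^{(0)},\dots,x^{(m)}\in\C^n$, take in each variable $z_j$ the divided difference of order $\alpha_j$ at the nodes $x_j^{(a_j)},\dots,x_j^{(a_j+\alpha_j)}$. The result is a polynomial
\[
f^{[\alpha]}(x^{(0)},\dots,x^{(m)})=\sum_{q}c^\alpha_{q}\,(x^{(0)})^{q_0}\cdots(x^{(m)})^{q_m},
\]
where $q=(q_0,\dots,q_m)$ is a list of multi-indices. If $\Delta\subset\C$ is convex and all $x^{(l)}$ lie in $\Delta^n$, the Hermite--Genocchi formula, applied in each variable, gives
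\begin{equation}\label{HG}
|f^{[\alpha]}(x^{(0)},\dots,x^{(m)})|\le\frac1{\alpha!}\sup_{\Delta^n}|\partial^\alpha f|.
\end{equation}

\begin{lemma}\label{words}
For $m\ge2$ and every polynomial $f$,
\[
R_m(f)=\sum_{|\alpha|=m}\sum_q c_q^\alpha\,
\At^{q_0}V_{j_1}\At^{q_1}\cdots\At^{q_{m-2}}V_{j_{m-1}}\Bt^{q_{m-1}}V_{j_m}\At^{q_m}.
\]
\end{lemma}

\begin{proof}
Let $f=z^p=z_{i_1}\cdots z_{i_d}$ with $i_1\le\dots\le i_d$. Then $R_m(f)$ is the sum of those terms in the expansion of $(A_{i_1}+V_{i_1})\cdots(A_{i_d}+V_{i_d})$ that contain at least $m$ factors $V$. Group these terms by marking the positions of the first $m-1$ factors $V$ and of the last one. Between the last two marks both choices are allowed, so the factors there add up to $B$'s. All other unmarked factors are $A$'s.

Fix the number $\alpha_j$ of marks in the block of letters $j$, for every $j$. These marks cut the remaining $p_j-\alpha_j$ letters of the block into $\alpha_j+1$ runs, which belong to the gaps numbered $a_j,\dots,a_j+\alpha_j$. Summing over the lengths of the runs gives the complete homogeneous polynomial of degree $p_j-\alpha_j$ in $x_j^{(a_j)},\dots,x_j^{(a_j+\alpha_j)}$. This is the divided difference of $z_j^{p_j}$.
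\end{proof}

\paragraph{\bf Self-adjoint tuples.}
Suppose that $\At,\Bt$ are self-adjoint and $V_j\in S^2$. On the Hilbert space $S^2$, with $\langle Z,W\rangle=\Tr(W^*Z)$, the maps $Z\mapsto ZA_j$ and $Z\mapsto B_jZ$ are commuting self-adjoint operators. Let $\mathcal E$ be their joint spectral measure on $Q\times Q$. We denote the corresponding variables by $x_j$ and $y_j$, put $\xi=y-x$, and let bounded functions of $(x,y)$ act on $S^2$ through $\mathcal E$. Define
\[
\la_{jk}=\langle\mathcal E(\cdot)V_j,V_k\rangle,\qquad \la=\sum_{j=1}^n\la_{jj}.
\]

Given a real continuous function $g$ on $Q$, put $A_0=g(\At)$, $B_0=g(\Bt)$, $\xi_0=g(y)-g(x)$, and $\tilde\xi=(\xi_0,\xi)$. Let $P$ be the Poisson kernel on $\R^{n+1}$, so that $\int e^{i\theta\cdot\tilde\xi}P(\theta)\,d\theta=e^{-|\tilde\xi|}$. For $\theta\in\R^{n+1}$, $t>0$ and a bounded operator $Z$, set
\[
U_\theta Z=e^{i\sum_{j=0}^n\theta_jB_j}Ze^{-i\sum_{j=0}^n\theta_jA_j},\qquad
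\Phi_tZ=\int U_{t\theta}Z\,P(\theta)\,d\theta .
\]
The maps $U_\theta$ form a group and preserve all Schatten norms. The maps $\Phi_t$ form a semigroup and do not increase these norms. On $S^2$ they act as $e^{i\theta\cdot\tilde\xi}$ and $e^{-t|\tilde\xi|}$, respectively.

\begin{lemma}\label{basic}
Let $\At,\Bt$ be self-adjoint, let $V_j\in S^2$, and let $1\le j,k\le n$.
\begin{enumerate}[(i)]
\item $\|\Phi_tV_j\|\le C/t$ for every $g$ and every $t>0$.
\item $\la\{\xi=0\}=0$, $\;V_k=\sum_j\xi_k\xi_j|\xi|^{-2}V_j$, and $\;d\la_{jk}=\xi_j\xi_k|\xi|^{-2}d\la$.
\item For every polynomial $f$,
\[
\Tr R_2(f)=\int\frac{f(y)-f(x)-\nabla f(x)\cdot\xi}{|\xi|^2}\,d\la .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\partial_{\theta_j}U_\theta I=iU_\theta V_j$. Integration by parts gives $\|\Phi_tV_j\|\le t^{-1}\|\partial_jP\|_{L^1}$.

(ii) Take $g=0$. As $t\to\infty$, $\Phi_tV_j\to\mathcal E\{\xi=0\}V_j$ in $S^2$, and the limit is zero by (i). The operator
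\[
\xi_jV_k=B_jB_k-B_jA_k-B_kA_j+A_kA_j
\]
is symmetric in $j,k$. Hence $|\xi|^2V_k=\sum_j\xi_k\xi_jV_j$ and $|\xi|^2d\la_{jk}=\xi_j\xi_k\,d\la$.

(iii) Lemma \ref{words} and cyclicity of the trace give
\[
\Tr R_2(f)=\sum_{j\le k}\int f^{[e_j+e_k]}(x,y,x)\,d\la_{kj}.
\]
The same lemma, applied to the scalar tuples $x$ and $y$, gives
\[
\sum_{j\le k}f^{[e_j+e_k]}(x,y,x)\,\xi_j\xi_k=f(y)-f(x)-\nabla f(x)\cdot\xi .
\]
Now apply (ii).
\end{proof}

\section{First order trace formulas.}

In this section $\At,\Bt$ are self-adjoint, $V_j\in S^1$, and $v=\sum_j\|V_j\|_1$. Since $\|e^{i\theta\cdot\Bt}-e^{i\theta\cdot\At}\|_1\le|\theta|v$ for $\theta\in\R^n$, Fourier inversion shows that
\[
\sigma(f)=\Tr\big(f(\Bt)-f(\At)\big),\qquad f\in C^\infty(\R^n),
\]
is a real distribution supported in $Q$. By Lemma \ref{basic}(iii) and cyclicity of the trace,
\begin{equation}\label{sigma}
\sigma(f)=\sum_j\Tr\big(V_j\,\partial_jf(\At)\big)+\int\frac{f(y)-f(x)-\nabla f(x)\cdot\xi}{|\xi|^2}\,d\la
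\end{equation}
for polynomials, and hence for all smooth $f$ by density. Lemma \ref{basic}(i) with $g=0$ gives
\begin{equation}\label{energy}
\la\{|\xi|\le\eps\}\le e^2\sum_j\|\Phi_{1/\eps}V_j\|_2^2\le Cv\eps .
\end{equation}
Fix an even function $\chi\in C^\infty(\R^n)$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$.

\begin{lemma}\label{short}
For $\eps>0$ and $f\in C^\infty(\R^n)$,
\begin{equation}\label{short1}
\Big|\sigma(f)-\int\big(1-\chi(\xi/\eps)\big)\frac{f(y)-f(x)}{|\xi|^2}\,d\la\Big|
\le Cv\big(\|\nabla f\|_Q+\eps\|\nabla^2f\|_Q\big).
\end{equation}
If $f$ has compact support, then
\begin{equation}\label{short2}
|\sigma(f)|\le Cv\big(\eps^{-1}\|f\|_\infty+\eps\|\nabla^2f\|_\infty\big).
\end{equation}
\end{lemma}

\begin{proof}
The first sum in \eqref{sigma} has modulus at most $v\|\nabla f\|_Q$. By \eqref{energy}, the part of the integral weighted by $\chi(\xi/\eps)$ has modulus at most $Cv\eps\|\nabla^2f\|_Q$. By Lemma \ref{basic}(ii),
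\[
\int\big(1-\chi(\xi/\eps)\big)\frac{\nabla f(x)\cdot\xi}{|\xi|^2}\,d\la=\sum_j\Tr\big(V_j\,G\,\partial_jf(\At)\big),
\]
where $G=\sum_k(1-\chi(\xi/\eps))\xi_k|\xi|^{-2}V_k$. So \eqref{short1} will follow from $\|G\|\le C$.

For $\theta\in\R^n$, regarded as $(0,\theta)\in\R^{n+1}$, the same lemma gives
\[
U_\theta I-I=i\int_0^1U_{s\theta}(\theta\cdot\Vt)\,ds=\sum_k(e^{i\theta\cdot\xi}-1)\xi_k|\xi|^{-2}V_k .
\]
Write $\chi(\xi)=\int e^{i\theta\cdot\xi}\kappa(\theta)\,d\theta$. Then $\int\kappa=1$, so $G=\int(I-U_{\theta/\eps}I)\kappa(\theta)\,d\theta$ and $\|G\|\le2\|\kappa\|_{L^1}$.

Summing \eqref{energy} over dyadic shells gives $\int_{|\xi|\ge\eps}|\xi|^{-2}d\la\le Cv/\eps$. Also $\|\nabla f\|_\infty\le C(\eps^{-1}\|f\|_\infty+\eps\|\nabla^2f\|_\infty)$. Thus \eqref{short1} implies \eqref{short2}.
\end{proof}

Each dyadic shell contributes at most $Cv\|\nabla f\|_Q$ to the integral in \eqref{short1}. The next lemma produces cancellation within a shell whenever smoothing nearly preserves the trace norm.

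\begin{lemma}\label{phase}
For $Z\in S^1$ and $t>0$,
\[
\int\big|\im\langle U_{t\theta}Z,Z\rangle\big|^2\,(P*P)(\theta)\,d\theta
\le8\|Z\|^2\|Z\|_1\big(\|Z\|_1-\|\Phi_tZ\|_1\big).
\]
\end{lemma}

\begin{proof}
Let $w$ be the partial isometry in the polar decomposition of $\Phi_tZ$. Put $Z_\theta=U_{t\theta}Z$ and $\delta(\theta)=\|Z\|_1-\re\Tr(w^*Z_\theta)\ge0$. Then
\[
\int\delta(\theta)P(\theta)\,d\theta=\|Z\|_1-\|\Phi_tZ\|_1 .
\]
Let $Z_\theta=u|Z_\theta|$ be the polar decomposition. Expanding the squares shows that $\|(u-w)|Z_\theta|^{1/2}\|_2^2$ and $\|(w^*u-I)|Z_\theta|^{1/2}\|_2^2$ are both at most $2\delta(\theta)$. Therefore
\[
\max\big\{\|Z_\theta-w|Z_\theta|\|_2^2,\ \|w^*Z_\theta-|Z_\theta|\|_2^2\big\}\le2\|Z\|\,\delta(\theta).
\]
In the identity
\[
\langle Z_\theta,Z_{\theta'}\rangle=\langle Z_\theta,\,Z_{\theta'}-w|Z_{\theta'}|\rangle
+\langle w^*Z_\theta-|Z_\theta|,\,|Z_{\theta'}|\rangle+\langle|Z_\theta|,|Z_{\theta'}|\rangle
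\]
the last term is real. Hence
\[
|\im\langle U_{t(\theta-\theta')}Z,Z\rangle|^2=|\im\langle Z_\theta,Z_{\theta'}\rangle|^2\le4\|Z\|\|Z\|_2^2\big(\delta(\theta)+\delta(\theta')\big).
\]
Integrate against $P(\theta)P(\theta')$ and use $\|Z\|_2^2\le\|Z\|\|Z\|_1$.
\end{proof}

\begin{thm}\label{estimate}
Let $b=\max_j\|V_j\|$. For every integer $K\ge1$ and every $f\in C^\infty(\R^n)$,
\[
|\sigma(f)|\le Cv\big(\sqrt K\,\|\nabla f\|_Q+2^{-K}b\,\|\nabla^2f\|_Q\big).
\]
\end{thm}

\begin{proof}
We may assume that $b>0$, that $f$ is real, and that $\|\nabla f\|_Q=1$. Take $g=f$ in the definition of $U_\theta$, so that $\xi_0=f(y)-f(x)$ and $|\xi_0|\le|\xi|$. Let $\eps=2^{-K}b$, $t_k=(2^k\eps)^{-1}$, and $\psi(\xi)=\chi(\xi)-\chi(2\xi)$. Then
\[
1-\chi(\xi/\eps)=1-\chi(\xi/b)+\sum_{k=1}^K\psi(t_k\xi).
\]
The term $1-\chi(\xi/b)$ contributes at most $b^{-1}\sum_j\|V_j\|_2^2\le v$ to the integral in \eqref{short1}. It remains to estimate the sum over $j,k$ of
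\[
J_{jk}=\int\psi(t_k\xi)\frac{\xi_0}{|\xi|^2}\,d\la_{jj}.
\]

Choose an even function $\chi_0\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$. The function
\[
h(\tilde\xi)=\chi_0(\xi_0)\psi(\xi)\frac{\xi_0}{|\xi|^2}\,e^{2|\tilde\xi|}
\]
is odd and belongs to $C_c^\infty(\R^{n+1})$. Hence $h(\tilde\xi)=\int\sin(\theta\cdot\tilde\xi)\kappa(\theta)\,d\theta$ for a Schwartz function $\kappa$ depending only on $n$. With $t=t_k$ and $Z=\Phi_tV_j$, we have
\[
J_{jk}=t\int h(t\tilde\xi)e^{-2t|\tilde\xi|}\,d\la_{jj}=t\int\im\langle U_{t\theta}Z,Z\rangle\,\kappa(\theta)\,d\theta .
\]
The kernel $P*P$ is a dilate of $P$, so it decays only polynomially and $\int|\kappa|^2/(P*P)<\infty$. The Cauchy--Schwarz inequality and Lemmas \ref{phase} and \ref{basic}(i) now give
\[
|J_{jk}|^2\le C\|V_j\|_1\big(\|\Phi_{t_k}V_j\|_1-\|\Phi_{2t_k}V_j\|_1\big).
\]
Since $2t_k=t_{k-1}$, the right-hand sides telescope. Thus $\sum_k|J_{jk}|^2\le C\|V_j\|_1^2$, and $\sum_{j,k}|J_{jk}|\le C\sqrt K\,v$.
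\end{proof}

\begin{thm}\label{logthm}
Let $\At,\Bt$ be tuples of commuting self-adjoint contractions with $V_j\in S^1$. For every $d\ge2$ there are real measures $\mu_1,\dots,\mu_n$ on $Q$ such that $\|\mu_j\|\le Cv\sqrt{\log d}$ and \eqref{first} holds for all polynomials of degree at most $d$.
\end{thm}

\begin{proof}
For such polynomials, Markov's inequality gives $\|\nabla^2f\|_Q\le Cd^2\|\nabla f\|_Q$. Theorem \ref{estimate} with $K=\lceil2\log_2d\rceil$ yields $|\sigma(f)|\le Cv\sqrt{\log d}\,\|\nabla f\|_Q$. Extend the functional $\nabla f\mapsto\sigma(f)$ to $C(Q;\R^n)$ by the Hahn--Banach theorem and apply the Riesz representation theorem.
\end{proof}

\begin{cor}\label{match}
Let $\At,\Bt$ be tuples of commuting Hermitian $N\times N$ matrices with joint eigenvalues $a_1,\dots,a_N$ and $b_1,\dots,b_N$ in $\R^n$. Then, with the minimum taken over all permutations,
\[
\min_\pi\sum_{i=1}^N|a_i-b_{\pi(i)}|\le C\sqrt{\log(N+1)}\,\sum_{j=1}^n\|A_j-B_j\|_1 .
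\]
\end{cor}

\begin{proof}
By scaling we may assume that the matrices are contractions, and we may assume $v>0$. By Kantorovich duality, the left-hand side equals $\sum_i(f(b_i)-f(a_i))$ for some $1$-Lipschitz function $f$ on $\R^n$. Mollifying $f$ at scale $v/N$ changes this sum by at most $2v$ and gives $\|\nabla^2f\|_\infty\le CN/v$. Apply Theorem \ref{estimate} with $K=\lceil\log_2(N+1)\rceil$.
\end{proof}

\begin{remark}\label{example}
The bound $\|\mu_j\|\le\|V_j\|_1$ of Theorem \ref{old} needs the commuting path. (For a related example concerning normal matrices, see \cite{Sunder}.) Let
\[
D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S=\frac12\begin{pmatrix}1&\sqrt3\\ \sqrt3&-1\end{pmatrix},
\]
and take $\At=\frac12(D,D)$ and $\Bt=\frac12(I+S,I-S)$. Then $\|V_1\|_1=1$ and $\|V_2\|_1=\sqrt3$. The joint eigenvalues are $\pm(\frac12,\frac12)$ for $\At$ and $(1,0),(0,1)$ for $\Bt$. The function
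\[
f(x)=\min\big\{|x_1-\tfrac12|+|x_2-\tfrac12|,\ |x_1+\tfrac12|+|x_2+\tfrac12|-1\big\}
\]
satisfies $|\partial_jf|\le1$ and $\Tr(f(\Bt)-f(\At))=3>1+\sqrt3$. Mollification and $C^1$ approximation give a polynomial counterexample.
\end{remark}

For perturbations of finite rank we can remove the logarithm. Two lemmas are needed.

\begin{lemma}\label{curve}
If the $V_j$ have finite rank, then $\sigma$ is supported in a compact semialgebraic set $\Gamma\subset Q$ of dimension at most one.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Let $L$ be the sum of the ranges of the $V_j$, and let $\mathcal R$ be the ring of complex polynomials in $n$ variables. Let $M$ be the span of the vectors $\Bt^pe$, and $M'$ the span of the functionals $\langle\At^p\,\cdot\,,e\rangle$, where $e\in L$ and $p$ is arbitrary. Both are finitely generated $\mathcal R$-modules. The space $M\otimes_\C M'$ consists of finite rank operators and contains the $V_j$. It is a module over $\C[x,y]$, with $x_jZ=ZA_j$ and $y_jZ=B_jZ$.

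The relations $\xi_jV_k=\xi_kV_j$ say that $\Vt$ is a $1$-cocycle of the Koszul complex of $\xi_1,\dots,\xi_n$ with coefficients in $M\otimes_\C M'$. The Koszul complex is self-dual and resolves the diagonal, so its first cohomology is $\Tor^{\mathcal R}_{n-1}(M,M')$. This is a finitely generated $\mathcal R$-module. It vanishes after localization at any prime of height less than $n-1$, because a regular local ring of dimension $k$ has global dimension $k$ (see \cite[Chapters 17 and 19]{Eis}). Hence its annihilator defines a complex variety of dimension at most one.

Let $p$ belong to this annihilator. Then there is a finite rank operator $W$ with $V_jp(\At)=B_jW-WA_j$ for all $j$. Thus $T=p(\At)-W$ satisfies $B_jT=TA_j$. It follows that
\[
T^*T=|p|^2(\At)+G,\qquad TT^*=|p|^2(\Bt)+G',
\]
where $G,G'$ have finite rank and commute with $\At,\Bt$, respectively. For smooth $g$,
\[
(g|p|^2)(\Bt)-(g|p|^2)(\At)=[T,g(\At)T^*]+g(\At)G-g(\Bt)G'.
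\]
The commutator has trace zero, since both its entries are finite rank perturbations of functions of $\At$. The traces of the other two terms are finite linear combinations of values of $g$. So, outside the zero set of $p$, the support of $\sigma$ is finite. Letting $p$ run over finitely many generators of the annihilator completes the proof.
\end{proof}

\begin{lemma}\label{steps}
Let the $V_j$ have rank at most $r$, and let $q_1,\dots,q_k$ be nonconstant real polynomials. If $\phi_1,\dots,\phi_k\in C^\infty(\R)$ have compactly supported derivatives, then
\[
\Big|\sigma\Big(\prod_i\phi_i\circ q_i\Big)\Big|\le C'\prod_i\big(\|\phi_i\|_\infty+\|\phi_i'\|_{L^1}\big),
\]
where $C'$ depends only on $n$, $r$ and $d=\sum_i\deg q_i$.
\end{lemma}

\begin{proof}
If $\deg q\le d$, the range of $q(\Bt)-q(\At)$ lies in the span of the spaces $\Bt^pL$, $|p|<d$, with $L$ as in the previous proof. So its rank is bounded by a number $R=R(n,r,d)$. Krein's function in \eqref{krein} is bounded in modulus by the rank of the perturbation \cite[Section 8.2]{Yaf}. Therefore $|\sigma(s\circ q)|\le R\|s'\|_{L^1}$ for real $q$ and smooth $s$.

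Take $q=\prod_i(q_i-t_i)$ and $s=s_\eps$, a smooth nondecreasing function equal to $\sgn$ outside $[-\eps,\eps]$. Multiply by $\prod_i\phi_i'(t_i)$ and integrate in $t$. This gives
\[
|\sigma(G_\eps(q_1,\dots,q_k))|\le2R\prod_i\|\phi_i'\|_{L^1},
\]
where $G_\eps$ is the convolution of $s_\eps(u_1\cdots u_k)$ with $\prod_i\phi_i'(u_i)$. As $\eps\to0$, $G_\eps$ converges in $C^\infty(\R^k)$ to $\prod_i(\sgn*\phi_i')(u_i)$, so the bound holds for this limit. It holds equally for every subfamily of the indices. Substitute $2\phi_i=\sgn*\phi_i'+\phi_i(-\infty)+\phi_i(\infty)$ and expand the product.
\end{proof}

\begin{thm}\label{rankthm}
Let $\At,\Bt$ be tuples of commuting self-adjoint contractions whose differences $V_j$ have finite rank. Then there are finite real measures $\mu_1,\dots,\mu_n$ on $Q$ such that \eqref{first} holds for every $f\in C^\infty(\R^n)$.
\end{thm}

\begin{proof}
As in Theorem \ref{logthm}, it suffices to prove $|\sigma(f)|\le C\|\nabla f\|_Q$. In this proof $C$ may depend on $\At$ and $\Bt$, but not on $f$. Implicit constants in $O(\cdot)$ may depend on $f$.

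Let $\Gamma$ be given by Lemma \ref{curve}. By the structure theory of semialgebraic sets \cite[Chapters 2 and 9]{BCR}, $\Gamma$ is the union of a finite set $F$ and finitely many disjoint open semialgebraic arcs $\gamma$ with endpoints in $F$. We can arrange that each $\gamma$ is parametrized analytically by one coordinate $x_{j(\gamma)}$, with speed at most $\sqrt n$.

Choose nonconstant real polynomials $h_1,\dots,h_k$ and sets $S_\gamma\subset\{-1,0,1\}^k$ such that $x\in\gamma$ if and only if $(\sgn h_i(x))_i\in S_\gamma$. On a given arc, each $h_i$ either vanishes identically or has finitely many zeros. Add all zeros of the latter kind to $F$.

{\it Case 1: $f=0$ on $\Gamma$.}
Let $\chi_\eps$ be equal to $1$ near $\Gamma$ and supported in its $\eps$-neighborhood, with $|\nabla^l\chi_\eps|\le C\eps^{-l}$ for $l\le2$. On this neighborhood,
\[
|\nabla f|\le\|\nabla f\|_Q+O(\eps),\qquad |f|\le\eps\|\nabla f\|_Q+O(\eps^2).
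\]
Since $\sigma(f)=\sigma(f\chi_\eps)$, applying \eqref{short2} and letting $\eps\to0$ gives the estimate. Only the values of $\nabla f$ on $\Gamma$ matter in this argument, so in fact $|\sigma(f)|\le C\sup_\Gamma|\nabla f|$.

{\it Case 2: $f=0$ on the $4\rho$-neighborhood of $F$, for some $\rho>0$.}
Let $f_\gamma$ be the restriction of $f$ to $\gamma$, regarded as a function of $x_{j(\gamma)}$ and extended by zero. Then $f_\gamma\in C_c^\infty(\R)$ and $|f_\gamma'|\le\sqrt n\,\|\nabla f\|_Q$.

On the compact set $\{x\in\Gamma:\dist(x,F)\ge\rho\}$, the nonzero values of the $|h_i|$ are bounded below by some $\beta>0$. Choose smooth functions $\phi_{-1},\phi_0,\phi_1$ with values in $[0,1]$ and variation at most $2$, as follows. Each is equal to $1$ near the corresponding one of the sets $(-\infty,-\beta]$, $\{0\}$, $[\beta,\infty)$, and to $0$ near the other two. Let $\phi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,4\rho^2]$ and to $1$ on $[9\rho^2,\infty)$. Put
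\[
g_\gamma(x)=f_\gamma(x_{j(\gamma)})\prod_{a\in F}\phi(|x-a|^2)\sum_{s\in S_\gamma}\prod_{i=1}^k\phi_{s_i}(h_i(x)).
\]
Lemma \ref{steps} gives $|\sigma(g_\gamma)|\le C\|\nabla f\|_Q$, with $C$ independent of $\rho$ and $\beta$. By construction, $g_\gamma$ coincides with $f_\gamma(x_{j(\gamma)})$ near each point of $\gamma$ and vanishes near every other point of $\Gamma$. Hence $f-\sum_\gamma g_\gamma$ vanishes on $\Gamma$, and its gradient on $\Gamma$ is at most $C\|\nabla f\|_Q$. Apply Case 1.

{\it Case 3: general $f$.}
Since $\sigma(1)=0$, we may assume $f(0)=0$. For $a\in F$, fix $\chi_a\in C_c^\infty(\R^n)$ equal to $1$ near $a$ and to $0$ near the other points of $F$. Put
\[
g(x)=\sum_{a\in F}\chi_a(x)\big(f(a)+\nabla f(a)\cdot(x-a)\big).
\]
Then $|\sigma(g)|+\|\nabla g\|_Q\le C\|\nabla f\|_Q$, and $f-g$ vanishes to second order on $F$. The function $r_\rho=(f-g)\sum_{a\in F}\chi((x-a)/\rho)$ satisfies $\|\nabla^lr_\rho\|_\infty=O(\rho^{2-l})$ for $l\le2$. By \eqref{short2}, $\sigma(r_\rho)\to0$ as $\rho\to0$. Apply Case 2 to $f-g-r_\rho$ and let $\rho\to0$.
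\end{proof}

\section{Second and higher order trace formulas.}\label{sec4}

Let $\tau$ be a positive trace on a two-sided ideal $\Ical$ of $\mathcal B(\Hcal)$. For $W$ in $\Ical^{1/2}=\{W:|W|^2\in\Ical\}$, put $\|W\|_\tau=\tau(|W|^2)^{1/2}$. Then $\|W^*\|_\tau=\|W\|_\tau$, and
\[
|\tau(XWYW')|\le\|X\|\|Y\|\|W\|_\tau\|W'\|_\tau
\]
for bounded $X,Y$ and $W,W'\in\Ical^{1/2}$.

A commuting tuple $\Xt$ has a \emph{normal dilation} if $\Xt^p=P_\Hcal{\bf N}^p|_\Hcal$ for all $p$, where $\bf N$ is a tuple of commuting normal contractions on a larger space. Compressing the spectral measure of $\bf N$ gives a positive operator-valued measure $E$ on $\Delta^n$, with $\Delta=\overline\D$, such that
\begin{equation}\label{semi}
\Xt^p=\int_{\Delta^n}z^p\,dE(z)\quad\text{for all }p .
\end{equation}
For self-adjoint contractions, \eqref{semi} holds with $\Delta=[-1,1]$.

\begin{lemma}\label{cyclic}
Assume that $m=2$, or that $m\ge2$ and $(\Ical,\tau)=(S^1,\Tr)$. Let $\Xt_1,\dots,\Xt_m$ be tuples of the form \eqref{semi}, and let $W_1,\dots,W_m\in\Ical^{1/2}$. For every polynomial $\phi=\sum_qc_q(x^{(1)})^{q_1}\cdots(x^{(m)})^{q_m}$,
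\[
\Big|\sum_qc_q\,\tau\big(\Xt_1^{q_1}W_1\cdots\Xt_m^{q_m}W_m\big)\Big|\le\sup_{\Delta^{nm}}|\phi|\,\prod_{l=1}^m\|W_l\|_\tau .
\]
\end{lemma}

\begin{proof}
Let $E_l$ be the measure representing $\Xt_l$. Partition $\Delta^n$ into finitely many Borel sets $\delta_a$, choose $z_a\in\delta_a$, and put $E_l^a=E_l(\delta_a)$. As the mesh tends to zero, $\sum_az_a^pE_l^a\to\Xt_l^p$ in norm. So the sum to be estimated is a limit of the sums
\[
\sum_{a_1,\dots,a_m}\phi(z_{a_1},\dots,z_{a_m})\,\tau\big(W_1^{a_1a_2}W_2^{a_2a_3}\cdots W_m^{a_ma_1}\big),
\]
where $W_l^{ab}=(E_l^a)^{1/2}W_l(E_{l+1}^b)^{1/2}$ and $E_{m+1}=E_1$.

Let $w_l$ be the scalar matrix with entries $\|W_l^{ab}\|_\tau$. Its Hilbert--Schmidt norm equals $\|W_l\|_\tau$, because $\sum_aE_l^a=I$. Under either assumption on $m$ and $\tau$, each trace above has modulus at most $\prod_lw_l(a_l,a_{l+1})$. The sum of these products is $\Tr(w_1\cdots w_m)$, which is at most $\prod_l\|w_l\|_2$.
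\end{proof}

\begin{thm}\label{highthm}
Assume that $m=2$, or that $m\ge2$ and $(\Ical,\tau)=(S^1,\Tr)$. Let $\At,\Bt$ be tuples of commuting contractions, each of which has a normal dilation, and let $V_j\in\Ical^{1/2}$. Put $\Omega=\T$, or $\Omega=[-1,1]$ if both tuples are self-adjoint. Then there are complex measures $\nu_\alpha$ on $\Omega^n$, $|\alpha|=m$, such that
\begin{equation}\label{bounds}
\|\nu_\alpha\|\le\frac1{\alpha!}\prod_{j=1}^n\|V_j\|_\tau^{\alpha_j},\qquad
\nu_\alpha(\Omega^n)=\frac{\tau(\Vt^\alpha)}{\alpha!},
\end{equation}
and
\begin{equation}\label{formula}
\tau\big(R_m(f)\big)=\sum_{|\alpha|=m}\int_{\Omega^n}\partial^\alpha f\,d\nu_\alpha
\end{equation}
for every polynomial $f$.

Suppose in addition, as in \cite{Sk}, that $\Ical$ and $\Ical^{1/2}$ are Banach ideals, that $\tau$ is bounded, and that $\|WW'\|_\Ical\le\|W\|_{\Ical^{1/2}}\|W'\|_{\Ical^{1/2}}$. (This holds for $\Ical=S^1$.) Then \eqref{formula} holds for every $f$ holomorphic near $\overline\D{}^n$.
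\end{thm}

\begin{proof}
By Lemma \ref{words}, cyclicity of $\tau$, and commutativity of $\At$, we have $\tau(R_m(f))=\sum_\alpha\ell_\alpha(f)$, where
\[
\ell_\alpha(f)=\sum_qc_q^\alpha\,\tau\big(\At^{q_0+q_m}V_{j_1}\At^{q_1}\cdots V_{j_{m-1}}\Bt^{q_{m-1}}V_{j_m}\big).
\]
Because of the position of $\Bt$ in Lemma \ref{words}, any two consecutive monomials in this cyclic product are separated by a perturbation. So Lemma \ref{cyclic} applies, with $\phi=f^{[\alpha]}(x^{(0)},\dots,x^{(m-1)},x^{(0)})$. Together with \eqref{HG}, and the maximum principle if $\Omega=\T$, it gives
\[
|\ell_\alpha(f)|\le\frac1{\alpha!}\prod_j\|V_j\|_\tau^{\alpha_j}\,\sup_{\Omega^n}|\partial^\alpha f| .
\]
Thus $\ell_\alpha(f)$ depends only on $\partial^\alpha f$, and the Hahn--Banach and Riesz theorems provide $\nu_\alpha$. Taking $f=z^\alpha$, for which $R_m(f)=\Vt^\alpha$, gives the total mass.

Under the additional assumptions, Lemma \ref{words} gives $\|R_m(z^p)\|_\Ical=O(|p|^m)$. Hence \eqref{formula} can be summed over the Taylor series of $f$.
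\end{proof}

If all $V_j$ are multiples of one rank one projection and $\tau=\Tr$, the total mass in \eqref{bounds} attains the upper bound. So the constants are optimal. For $m=2$ they are those of \cite{Sk}, where the measures are written as $\nu_{2e_j}=\nu_{jj}$ and $\nu_{e_i+e_j}=2\nu_{ij}$.

\begin{cor}
\begin{enumerate}[(i)]
\item Formula \eqref{higher} holds for all $m\ge2$ and any two commuting pairs of contractions with Hilbert--Schmidt differences.
\item For any two tuples of commuting self-adjoint contractions with $V_j\in S^2$, there is a real, positive semidefinite matrix measure $(\nu_{jk})$ on $Q$ such that
\[
\Tr R_2(f)=\sum_{j,k=1}^n\int_Q\partial_j\partial_kf\,d\nu_{jk}
\]
for all polynomials $f$. It is given by
\[
\int\phi\,d\nu_{jk}=\int\!\!\int_0^1(1-s)\,\phi(x+s\xi)\,ds\,\frac{\xi_j\xi_k}{|\xi|^2}\,d\la .
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from Theorem \ref{highthm} and And\^o's dilation theorem \cite{Ando}. Part (ii) follows from Lemma \ref{basic}(iii) and Taylor's formula.
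\end{proof}

\end{document}
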